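\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{liftingtheorem}{Lifting Theorem}
\newtheorem*{hierarchylemma}{Hierarchy Lemma}
\newtheorem*{localitylemma}{Locality Lemma}
\newtheorem*{masterlemma}{Master Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\WA}{\mathrm{WA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\VHOD}{V{=}\mathrm{HOD}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ka}{\kappa}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\refname}{Bibliography}

\title{Every Wholeness Axiom is\\ relatively consistent with $\VHOD$}
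\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n$ with $1\le n\le\infty$, if the Wholeness Axiom $\WA_n$ is consistent, then it is consistent with $\VHOD$ and the $\GCH$. This answers a question of Hamkins and removes the hypothesis $I_3$ from a theorem of Corazza. When $n$ is finite, $\VHOD$ can be obtained by a definable class forcing that preserves $\WA_n$ and destroys $\WA_{n+1}$. When $n=\infty$, definable class forcing does not in general suffice.
\end{abstract}

Kunen's proof \cite{Kun71} that there is no nontrivial elementary embedding $j:V\to V$ applies Replacement to a formula mentioning $j$. Corazza's Wholeness Axiom \cite{Cor00a} withholds Replacement for such formulas but keeps Separation, and Hamkins \cite{Ham01} graded the axiom by the amount of Separation kept. The language is $\{\in,j\}$, and $\ZFC$ is assumed throughout for the formulas not mentioning $j$. For $0\le n\le\infty$, the axiom $\WA_n$ has three parts.
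\begin{enumerate}
\item (Elementarity) The map $j$ preserves the truth of every $\in$-formula.
\item (Separation) A subclass of a set is a set if it has a $\Sigma_n$ definition, with parameters, in the language $\{\in,j\}$.
\item (Nontriviality) Some set is moved by $j$.
\end{enumerate}
For $n=\infty$, all formulas are allowed in the second part, and this is Corazza's axiom. Jeon \cite{Jeo25} has shown that the hierarchy is strict in consistency strength: $\WA_{n+1}$ proves the consistency of $\WA_n$. Above the whole hierarchy lies $I_3$, the existence of a nontrivial elementary $j:V_\lambda\to V_\lambda$ with $\lambda$ a limit ordinal, which provides a transitive set model of $\WA_\infty$.

Are these axioms compatible with $\VHOD$? Corazza \cite{Cor00b} first obtained a positive answer from an $I_1$ embedding, and later weakened the hypothesis \cite{Cor07}.

\begin{theorem}[Corazza]
If $I_3$ is consistent, then so is $\WA_\infty+\VHOD$.
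\end{theorem}

At the bottom of the hierarchy, Hamkins \cite{Ham01} needed no extra hypothesis.

\begin{theorem}[Hamkins]
If $\WA_0$ is consistent, then so is $\WA_0+\VHOD$.
\end{theorem}

He asked whether the same is true of $\WA_n$ for $1\le n\le\infty$. As far as I know, $I_3$ has remained the best hypothesis in all these cases. I shall prove that the answer is yes in every one of them.

\begin{maintheorem}
Let $1\le n\le\infty$. If $\WA_n$ is consistent, then so is $\WA_n+\VHOD+\GCH$. Indeed, every countable model of $\WA_n$ has an extension with the same ordinals, to which the embedding lifts, satisfying $\WA_n+\VHOD+\GCH$.
\end{maintheorem}

Both earlier constructions use a reverse Easton iteration along the critical sequence. Under $I_3$ the model is a set $V_\lambda$, and it inherits Separation from the universe around it. Without that universe, Hamkins builds the generic one block at a time. He showed that the blocks may then encode a real which is $\Sigma_1$-definable in the extension but missing from it, so that $\WA_1$ fails. My remedy is to commit in advance to a class-sized condition, below which the truths of all the blocks about parameters of low rank are decided by the first few blocks of the generic. Assembling this condition uses one level of Separation in the ground model, and it secures one level in the extension. The step can then be repeated.

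The method has nothing in particular to do with $\mathrm{HOD}$. Let $\ka$ be the critical point of $j$. Call $\PP$ \emph{suitable} if it is an Easton-support iteration of length $\ka$, its proper initial segments belong to $V_\ka$, and the forcing at each stage $\gamma$ is forced to be ${<}\gamma$-directed closed. Easton support means direct limits at inaccessible stages and inverse limits elsewhere. The closure means that directed families indexed by an ordinal below $\gamma$ have lower bounds.

\begin{liftingtheorem}
Let $1\le n\le\infty$, let $\seq{V,\in,j}$ be a countable model of $\WA_n$, and let $\PP$ be suitable in $V$. Then there are a $V$-generic $G_0\subseteq\PP$ and an extension $V[G]$ of $V[G_0]$, with the same ordinals, such that $V_\ka[G_0]\prec V[G]$ and $j$ lifts to an embedding witnessing $\WA_n$ in $V[G]$.
\end{liftingtheorem}

I begin with some conventions. Models may be ill-founded. The subscript $n$ of an axiom is always standard or $\infty$, while $k,l,m$ range over the $\omega$ of the model, and satisfaction in a set structure is as the model computes it. A class is \emph{amenable} if its intersection with every set is a set. The Separation part of $\WA_0$ is equivalent to the assertion that $j\res a$ is a set for every set $a$.

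Put $\ka_0=\ka$ and $\ka_{k+1}=j(\ka_k)$. Call a model of $\WA_0$ \emph{total} if for every $k$ it contains the sequence $\seq{\ka_0,\dots,\ka_k}$. The existence of this sequence is a $\Sigma_1$ property of $k$, so every model of $\WA_1$ is total. The following facts about total models are standard \cite{Ham01,Cor06}. The $\ka_k$ are measurable. They are unbounded in the ordinals, since otherwise their supremum $\lambda$ would exist and the set $j\res V_{\lambda+2}$ would contradict Kunen's theorem. Moreover,
\[
V_{\ka_0}\prec V_{\ka_1}\prec V_{\ka_2}\prec\cdots\prec V.
\]
The iterates $j^k(x)$ exist for all $k$ and $x$, being computable from a set-sized piece of $j$. Fix a well-ordering $\lhd$ of $V_\ka$. When I choose the \emph{least} object of some kind in $V_{\ka_k}$, I mean with respect to $j^k(\lhd)$.

The first task is to express $\WA_n$ in terms of set structures. Partial truth predicates are also the basis of Jeon's analysis \cite{Jeo25}; the following version is convenient for forcing. For a set structure $M$, let $\Diag(M)$ be the set of pairs $\seq{\varphi,x}$ such that $\varphi$ has one free variable and $M\models\varphi[x]$. In a total model, define
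\begin{align*}
M^0_k&=\seq{V_{\ka_k},\in,j\cap V_{\ka_k}},\\
T_{n+1}&=\bigcup_{k\in\omega}\{k\}\times\Diag(M^n_k),\\
M^{n+1}_k&=\seq{M^n_k,\ T_{n+1}\cap V_{\ka_k}}.
\end{align*}
The last line makes sense only if $T_{n+1}$ is amenable. This is a real requirement, because $T_{n+1}\cap V_{\ka_m}$ records what \emph{all} the $M^n_k$ say about the elements of $V_{\ka_m}$. Say that \emph{level $n$ exists} if the structures $M^n_k$ are defined, that is, if $T_1,\dots,T_n$ are amenable.

\begin{hierarchylemma}
For finite $n$, a total model satisfies $\WA_n$ if and only if level $n$ exists in it.
\end{hierarchylemma}

\begin{proof}
Assume $\WA_n$. I show by induction on $i\le n$ that level $i$ exists and that the relation $M=M^i_k$, in the variables $M$ and $k$, is $\Sigma_{i+1}$ with parameters. For $i=0$, the universe of $M^0_k$ is $j^k(V_\ka)$, which has a $\Sigma_1$ definition, and the predicate has a bounded definition from the universe.

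Suppose the claim holds for some $i<n$. The relation $S=\Diag(M)$ is $\Sigma_1$, so $T_{i+1}$ is a $\Sigma_{i+1}$ class and is therefore amenable. For $u=V_{\ka_m}$, the equation $t=T_{i+1}\cap u$ says that $t\subseteq\omega\times u$ and
\[
\forall k\,\forall M\,\forall S\,\bigl[\,M=M^i_k\wedge S=\Diag(M)\ \to\ \forall z\in u\,(\seq{k,z}\in t\leftrightarrow z\in S)\,\bigr].
\]
This is $\Pi_{i+1}$, so the relation $M=M^{i+1}_m$ is $\Sigma_{i+2}$.

Conversely, suppose that level $n\ge1$ exists. I show by induction on $i$, for $1\le i\le n$, that for every $\Sigma_i$ formula $\sigma$ there is a formula $\psi$ such that
\[
\sigma(\vec x)\ \leftrightarrow\ \exists k\in\omega\ \seq{k,\seq{\psi,\seq{\vec x}}}\in T_i. \tag{$*$}
\]
This suffices, since an instance of $\Sigma_n$-Separation then reduces to ordinary Separation with a parameter $T_n\cap V_{\ka_m}$.

For $i=1$, let $\sigma$ be $\exists y\,\theta(\vec x,y)$, where $\theta$ is bounded and has $d$ occurrences of $j$. Let $\psi$ assert that there are $y$ and ordinals $\alpha_0,\dots,\alpha_d$ such that $\vec x,y\in V_{\alpha_0}$, each $\seq{\alpha_r,\alpha_{r+1}}$ lies in the predicate of the structure, and $\theta(\vec x,y)$ holds with $j$ read as that predicate. The evaluation of $\theta$ never leaves $V_{\alpha_d}$, so $(*)$ holds.

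For the inductive step, consider $\exists y\,\neg\sigma(\vec x,y)$ with $\sigma$ in $\Sigma_i$. By $(*)$, the truth of $\sigma(\vec x,y)$ for $\vec x,y\in V_{\ka_k}$ is expressed in $M^i_k$ by a formula not depending on $k$. So $\exists y\,\neg\sigma(\vec x,y)$ holds exactly when some $M^i_k$ satisfies a certain fixed formula of $\seq{\vec x}$, and this is $(*)$ for $i+1$.
\end{proof}

Suppose that level $n$ exists. Call a class sequence $\seq{x_k\mid k\in\omega}$ \emph{$n$-local} if there are $d\in\omega$ and a class function $F$, definable from parameters in $\seq{V,\in}$, such that
\[
x_k=F(M^n_{k+d})\qquad\text{for all }k.
\]
From $M^n_l$ and $\ka$ one can recover $l$ and all the $M^i_k$ with $i\le n$ and $k\le l$. Consequently the $n$-local sequences include the $i$-local sequences for $i\le n$ and every sequence $\seq{j^k(x)\mid k\in\omega}$. They are closed under $\in$-definable operations, under shifting the index, and under recursion on $k$. Recursions and inductions involving such sequences need only $\ZFC$, since up to any given $l$ they refer to a single set $M^n_{l+d}$.

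\begin{localitylemma}
Suppose that level $n+1$ exists in a total model and that $\seq{x_k\mid k\in\omega}$ is $n$-local. Then $s_m=\seq{x_k\cap V_{\ka_m}\mid k\in\omega}$ is a set for every $m$, and $\seq{s_m\mid m\in\omega}$ is $(n+1)$-local.
\end{localitylemma}

\begin{proof}
Let $x_k=F(M^n_{k+d})$, and let $c\in V_{\ka_e}$ code $\ka$, $d$ and the parameters of $F$. Put $l=k+d+e+m+1$. The structure $M^n_{k+d}$ is an element of $V_{\ka_l}$, uniformly definable in $M^n_l$ from $k$ and $c$, and $V_{\ka_l}\prec V$. So there is a single formula $\psi$ such that, for all $k$, $m$ and $y\in V_{\ka_m}$,
\[
y\in x_k\ \leftrightarrow\ \seq{l,\seq{\psi,\seq{y,k,c}}}\in T_{n+1}.
\]
The tuple on the right lies in $V_{\ka_{m+e}}$. Hence $s_m$ is uniformly $\in$-definable from $c$ and the set $M^{n+1}_{m+e}$.
\end{proof}

Now let $\seq{V,\in,j}$ be a countable model of $\WA_1$, and let $\PP$ be suitable. I regard a condition as a function whose domain is its support. The iteration $\PP_k=j^k(\PP)$ has length $\ka_k$, and for $m\le k$ its first $\ka_m$ stages form $\PP_m\subseteq V_{\ka_m}$. Write $p|m$ for $p\res\ka_m$. I use three standard facts about Easton-support iterations at a Mahlo cardinal (see \cite[\S7]{Cum10}).
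\begin{enumerate}
\item[(a)] The forcing $\PP_m$ is $\ka_m$-c.c., and for $k\ge m$ it forces that the remainder of $\PP_k$ is ${<}\ka_m$-directed closed. Every name for a condition in the remainder is represented by the part above $\ka_m$ of a condition in $\PP_k$. In particular, such parts can be mixed along an antichain of $\PP_m$.
\item[(b)] In an extension by $\PP_k$, for $k\ge m$, the cardinal $\ka_m$ remains inaccessible, and the sets of rank below $\ka_m$ are exactly the values of the $\PP_m$-names in $V_{\ka_m}$.
\item[(c)] If $p\in\PP_k$ and $a\le p|m$ in $\PP_m$, then $a\cup p\res[\ka_m,\ka_k)$ is a common extension of $a$ and $p$.
\end{enumerate}

Call $G\subseteq\bigcup_k\PP_k$ \emph{blockwise generic} if each $G_k=G\cap\PP_k$ is a $V$-generic filter on $\PP_k$. In this case put
\[
V[G]=\bigcup_kV[G_k]=\bigcup_kV_{\ka_k}[G_k].
\]
This model has the same ordinals as $V$, and by (b) its sets of rank below $\ka_k$ form $V_{\ka_k}[G_k]$. A \emph{thread} is a class sequence $q=\seq{q_k\mid k\in\omega}$ with $q_k\in\PP_k$ and $q_{k+1}|k=q_k$. Write $r\le q$ if $r_k\le q_k$ for all $k$, and say that $G$ \emph{contains} $q$ if every $q_k$ is in $G$.

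The next lemma is Hamkins's lifting argument, with the master conditions chosen in advance as names, as is done for rank-into-rank embeddings \cite{Cor07}.

\begin{masterlemma}
There is a $0$-local thread $q^*$ such that, whenever $G$ is blockwise generic and contains $q^*$, the rule $j(\tau^G)=j(\tau)^G$ makes $\seq{V[G],\in,j}$ a total model of $\WA_0$, and $V_\ka[G_0]\prec V[G]$.
\end{masterlemma}

\begin{proof}
I arrange that $q^*_{k+1}$ forces $j[\dot G_k]\subseteq\dot G_{k+1}$. Since $j$ fixes the conditions in $\PP_0$, we may take $q^*_0$ and $q^*_1$ to be trivial. Given $q^*_{k+1}$, let $S$ be the union, over $p\in\PP_{k+1}$, of the parts of the supports of $j(p)$ lying in $[\ka_{k+1},\ka_{k+2})$. As a union of $\ka_{k+1}$ many Easton sets, $S$ is bounded in every inaccessible above $\ka_{k+1}$, so it is a legitimate support.

Extend $q^*_{k+1}$ to a condition $q$ by recursion on $\gamma\in S$, so that $q\res\gamma$ forces $j(p)\res\gamma$ into the generic filter for every $p\in\dot G_{k+1}$. This holds at $\gamma=\ka_{k+1}$, because $j(p)|(k+1)=j(p|k)$. If it holds at $\gamma$, then $q\res\gamma$ forces the family of all $j(p)(\gamma)$, for $p\in\dot G_{k+1}$, to be directed. When $\gamma>\ka_{k+1}$, this family can be indexed by $\ka_{k+1}<\gamma$. When $\gamma=\ka_{k+1}$, it has fewer than $\gamma$ members, because $j(p)(\gamma)=j(p(\ka_k))$. In either case let $q(\gamma)$ name a lower bound.

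Thus some $q\in\PP_{k+2}$ with $q|(k+1)=q^*_{k+1}$ forces $j[\dot G_{k+1}]\subseteq\dot G_{k+2}$. Let $q^*_{k+2}$ be the least one. This recursion is $0$-local.

If $G$ contains $q^*$, then by the usual lifting criterion the rule gives coherent elementary embeddings $j:V[G_k]\to V[G_{k+1}]$ with $j(G_k)=G_{k+1}$. The first of them is the identity on $V_{\ka_0}[G_0]$, so $V_{\ka_0}[G_0]\prec V_{\ka_1}[G_1]$. Applying $j$, and arguing by induction on $k<l$ inside $V[G_l]$, we obtain $V_{\ka_k}[G_k]\prec V_{\ka_{k+1}}[G_{k+1}]$ for all $k$. So $V[G]$ is the union of an elementary chain of models of $\ZFC$. Since $j$ maps each member of the chain elementarily into the next, it is elementary on $V[G]$. Finally,
\[
j\res V_{\ka_k}[G_k]=\{\seq{\tau^G,j(\tau)^G}\mid \tau\in V_{\ka_k}\text{ is a $\PP_k$-name}\}
\]
belongs to $V[G_{k+1}]$, which gives $\WA_0$. The critical sequence is unchanged.
\end{proof}

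For such $G$, write $N^n_k$ for the structure $M^n_k$ as computed in $\seq{V[G],\in,j}$. Call a thread $q\le q^*$ \emph{$n$-good} if it is $n$-local and there is an $n$-local sequence $\seq{\tau_k\mid k\in\omega}$, with $\tau_k$ a $\PP_{k+1}$-name, such that the following holds:
\begin{quote}
for every blockwise generic $G$ containing $q$, level $n$ exists in $V[G]$, and $\tau_k^G=N^n_k$ for all $k$.
\end{quote}
The last display in the proof above shows that $q^*$ is $0$-good. Clearly an $n$-local thread below an $n$-good thread is $n$-good.

\begin{keylemma}
If $\WA_{n+1}$ holds in $V$, then below every $n$-good thread there is an $(n+1)$-good thread.
\end{keylemma}

\begin{proof}
Let $q$ be $n$-good, with names $\tau_k$. Let $\delta_k$ be the canonical $\PP_{k+1}$-name for $\Diag(\tau_k)$, understood to be empty if $\tau_k$ is not a structure. Say that $p\in\PP_{k+1}$ \emph{reduces} $\delta_k$ if for each $m\le k$ there is a $\PP_{m+1}$-name $\sigma_m\in V_{\ka_{m+1}}$ such that
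\[
p\Vdash\ \delta_k\cap V_{\ka_m}[\dot G_m]=\sigma_m.
\]
The set on the left has rank below $\ka_{m+1}$. So by (b), the conditions reducing $\delta_k$ are dense in $\PP_{k+1}$.

In fact every $p\in\PP_{k+1}$ has an extension $p'$ that reduces $\delta_k$ and satisfies $p'|0=p|0$. To see this, take a maximal antichain below $p|0$ consisting of conditions $p''|0$, where $p''\le p$ reduces $\delta_k$. Mix the parts of these $p''$ above $\ka_0$, and their witnessing names, along the antichain. The antichain has size less than $\ka_0$, so the mixed name for the index $m$ is still a $\PP_{m+1}$-name in $V_{\ka_{m+1}}$.

Now choose by recursion conditions $p_k\in\PP_{k+1}$ and names $\sigma_{m,k}$, for $m\le k$, taking the least possible tuple at each step, so that:
\begin{enumerate}
\item $p_k\le q_{k+1}$ and $p_k|0=q_0$;
\item $p_k\le p_{k-1}$ if $k>0$;
\item $p_k$ reduces $\delta_k$, with witnesses $\sigma_{0,k},\dots,\sigma_{k,k}$.
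\end{enumerate}
The first two requirements can be met by (c), since $p_{k-1}\le q_k$, and then the third by the preceding paragraph. The recursion is $n$-local. Hence so is the sequence of sets
\[
x_k=\{\seq{m,\ p_k|(m+1),\ \sigma_{m,k}}\mid m\le k\}.
\]
The triple with first entry $m$ belongs to $V_{\ka_{m+1}}$. Here I use $\WA_{n+1}$: by the Hierarchy and Locality Lemmas,
\[
s_m=\bigl\langle\,\seq{p_k|(m+1),\ \sigma_{m,k}}\bigm| m\le k<\omega\,\bigr\rangle
\]
is a \emph{set} for each $m$, and $\seq{s_m\mid m\in\omega}$ is $(n+1)$-local.

Next I construct a thread $r$ with $r_m\le p_k|m$ whenever $k\ge m$. Let $r_0=q_0$. Given $r_m$, consider the conditions $p_k|(m+1)$ for $k\ge m$. They form a descending sequence, which is a set because it can be read off from $s_m$. The condition $r_m$ lies below their restrictions to $\ka_m$, so it forces their remaining parts to be descending. By (a), they have a lower bound $r_{m+1}\in\PP_{m+1}$ with $r_{m+1}|m=r_m$. Take the least one. The resulting thread is $(n+1)$-local, and $r_{k+1}\le p_k\le q_{k+1}$ for every $k$.

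Suppose that $G$ is blockwise generic and contains $r$. Then $G$ contains $q$ and every $p_k$, and so
\[
\Diag(N^n_k)\cap V_{\ka_m}[G_m]=\sigma_{m,k}^G\qquad\text{for all }m\le k.
\]
For $k<m$, the whole of $\Diag(N^n_k)$ is $\sigma_{k,k}^G$. Therefore the class $T_{n+1}$ of $V[G]$ meets $V_{\ka_m}[G_m]$ in
\[
\bigcup_{k\in\omega}\{k\}\times\sigma_{\min(m,k),\,k}^G.
\]
The names occurring here are $\PP_{m+1}$-names, and the sequence of them is a set in $V$, computed from $s_0,\dots,s_m$. So the displayed union belongs to $V[G_{m+1}]$, and level $n+1$ exists in $V[G]$. Moreover, from $\tau_m$ and $s_0,\dots,s_m$ we have uniformly computed a $\PP_{m+1}$-name for $N^{n+1}_m$, independently of $G$. This sequence of names is $(n+1)$-local, so $r$ is $(n+1)$-good.
\end{proof}

\begin{proof}[Proof of the Lifting Theorem]
Suppose that $q$ is $i$-good and that $D\in V$ is dense in $\PP_k$. Choose $a\in D$ below $q_k$, and replace the first $\ka_k$ coordinates of $q$ by $a$. By (c), the result is a thread below $q$. It is $i$-local, with $a$ as an additional parameter, and hence $i$-good.

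Working outside $V$, enumerate all such pairs $\seq{k,D}$ in a sequence indexed by the standard natural numbers. Build threads $q^*=q^0\ge q^1\ge\cdots$ such that $q^i$ is $\min(i,n)$-good. To pass from $q^i$ to $q^{i+1}$, first meet the $i$th dense set as just described, and then, if $i<n$, apply the Key Lemma. Let $G$ consist of the conditions lying above some $q^i_k$.

Each $G_k$ is the filter generated by the descending sequence $q^0_k\ge q^1_k\ge\cdots$, and it meets every dense set in $V$. So $G$ is blockwise generic and contains every $q^i$. By the Master Lemma, $\seq{V[G],\in,j}$ is a total model of $\WA_0$ with $V_\ka[G_0]\prec V[G]$. Level $i$ exists in it for every finite $i\le n$, so by the Hierarchy Lemma it satisfies $\WA_n$.
\end{proof}

It remains to choose the iteration. Coding into the continuum function goes back to McAloon \cite{McA71}, and I let the generic do the bookkeeping, as in \cite{Bro09}.

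\begin{proof}[Proof of the Main Theorem]
I first obtain $\VHOD$ alone, by an iteration that will be needed again below. Let $\CC$ be the Easton-support iteration of length $\ka$ that is trivial except at inaccessible stages $\gamma$, where it forces with the lottery sum of $\Add(\gamma^+,1)$ and $\Add(\gamma,\gamma^{++})$. This is suitable. After any nontrivial stage, the forcing so far has size less than the next inaccessible, and the remainder is closed below that inaccessible. It follows that the inaccessibles are preserved, and that in the end $2^\gamma=\gamma^+$ holds at an inaccessible $\gamma$ exactly when the generic chose the first summand there.

Let $p$ be a condition and $\dot A$ a name for a subset of some $\beta<\ka$. By the chain condition, we may assume that both belong to the first $\delta$ stages, where $\beta<\delta<\ka$. Let $\seq{\gamma_\alpha\mid\alpha<\beta}$ list the first $\beta$ inaccessibles above $\delta$; they form an Easton set. Extend $p$ so as to choose the first summand at $\gamma_\alpha$ if $\alpha\in\dot A$, and the second otherwise. This extension forces $\dot A$ to be definable from $\beta$ and $\delta$. By density, every set of ordinals in $V_\ka[G_0]$ is ordinal definable there, so $V_\ka[G_0]\models\VHOD$. The Lifting Theorem now gives an extension satisfying $\WA_n+\VHOD$.

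To have the $\GCH$ as well, apply the Lifting Theorem twice. The first time, use the iteration of \cite{Ham01} that adds a Cohen subset to $\gamma^+$ at each stage $\gamma$ that is still a cardinal. This is suitable and gives a countable model of $\WA_n+\GCH$. The second time, use the theorem of Brooke-Taylor \cite[\S3]{Bro09} that, over a model of $\ZFC+\GCH$, the following Easton-support iteration preserves the $\GCH$ and forces $\VHOD$. At each infinite successor cardinal $\lambda^+$, it forces with the lottery sum of $\Add(\lambda^+,\lambda^{++})$ and a poset adding $\diamondsuit^*_{\lambda^+}$. The conditions of the latter are pairs $\seq{X,\alpha}$ with $X\subseteq{}^{\lambda^+}2$, $|X|\le\lambda$ and $\alpha<\lambda^+$. One has $\seq{Y,\beta}\le\seq{X,\alpha}$ when $Y\supseteq X$, $\beta\ge\alpha$, and every member of $Y$ agrees below $\alpha$ with a member of $X$.

A directed family of at most $\lambda$ conditions $\seq{X_i,\alpha_i}$ has the lower bound $\seq{\bigcup_iX_i,\sup_i\alpha_i}$. So this iteration, carried out in $V_\ka$, is suitable, and the Lifting Theorem gives $\WA_n+\VHOD+\GCH$.
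\end{proof}

The iteration $\CC$ adds no sets of rank below the least inaccessible. So $\WA_n+\VHOD$ is even conservative over $\WA_n$ for statements about that initial segment of the universe.

For finite $n$, a single thread does all the work, and the construction becomes ordinary class forcing. By a \emph{definable class forcing} over $\seq{V,\in,j}$ I mean a partial order, definable there from parameters, that satisfies the forcing theorem. That is, for each formula in the language with $\in$ and predicates for $V$, $j$ and the generic filter, the forcing relation is definable and the truth lemma holds. Generic filters are required to meet all definable dense classes. Hamkins separated $\WA_0$ from $\WA_1$ by hiding a real in the generic \cite{Ham01}, and his idea now works at every level.

\begin{corollary}
Let $1\le n<\infty$. Over every countable model of $\WA_n$ there is a definable class forcing, adding no reals, such that in each generic extension $\VHOD$ holds and $j$ lifts to an embedding satisfying $\WA_n$ but not $\WA_{n+1}$.
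\end{corollary}

\begin{proof}
Take $\PP=\CC$, and apply the Key Lemma $n$ times to obtain an $n$-good thread $q$. Let $\RR$ be the class of those $p$ such that, for some $k$, we have $p\in\PP_k$ and $p\le q_k$. By (c), the upward closure $G$ of a generic filter on $\RR$ is blockwise generic and contains $q$, and the generic extension is $V[G]$. An atomic statement is forced by $p\in\RR$ exactly when it is forced in $\PP_l$, for large $l$, by $p$ extended with the rest of $q_l$. The forcing theorem follows by the usual induction on formulas. Since $q$ is $n$-good, $V[G]$ satisfies $\WA_n+\VHOD$.

Let $\gamma_l$ be the least inaccessible above both $\ka_l$ and the support of $q_{l+1}$. Then $\gamma_l<\ka_{l+1}$, and $\seq{\gamma_l\mid l\in\omega}$ is $n$-local in $V$. Put
\[
u=\{l\in\omega\mid V[G]\models 2^{\gamma_l}=\gamma_l^+\}.
\]
Given a $\PP_m$-name $\dot x$ and a condition in $\RR$, extend the condition to some $p\le q_l$ in $\PP_l$, with $l\ge m$, that decides whether $l\in\dot x$. Append the next block of $q$. We are still free to choose the summand at stage $\gamma_l$ so that $u$ and $\dot x$ differ at $l$. By density, $u\notin V[G]$.

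On the other hand, every $n$-local sequence of $V$ is $n$-local in $V[G]$. Indeed, the ground model sets $V_{\ka_k}=j^k(V_\ka)$ form a $0$-local sequence in $V[G]$, and hence so do the $M^0_k$. If $i<n$ and the $M^i_k$ form an $i$-local sequence in $V[G]$, then the Locality Lemma, applied there to their diagrams, shows that the $M^{i+1}_k$ form an $(i+1)$-local sequence. Finally, a function definable in $\seq{V,\in}$ from parameters in $V_{\ka_e}$ can be evaluated at $M^n_{k+d}$ inside $V_{\ka_{k+d+e+1}}\prec V$.

In particular, the sequence whose $l$th term is $\{0\}$ when $2^{\gamma_l}=\gamma_l^+$, and is empty otherwise, is $n$-local in $V[G]$. If $\WA_{n+1}$ held there, the Hierarchy and Locality Lemmas would make $u$ a set.
\end{proof}

For $n=\infty$, the proof of the Lifting Theorem used infinitely many threads of increasing complexity, chosen from outside the model. I finish by showing that no definable forcing can take their place. Corazza \cite{Cor21} proved that the theory $\WA_\infty$ is indestructible by set forcing, and the next theorem is a converse. For a related restriction that Separation imposes on class forcing, over ground models with Replacement, see Holy, Krapf and Schlicht \cite{HKS18}.

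\begin{theorem}
Let $\seq{V,\in,j}$ be a countable model of $\WA_\infty$, and let $H$ be generic for a definable class forcing $\RR$. Suppose that $j$ extends to an embedding $i$, definable from parameters in $\seq{V[H],\in,V,j,H}$, such that $\seq{V[H],\in,i}\models\ZFC+\WA_\infty$. Then $V[H]$ is a set-forcing extension of $V$.
\end{theorem}

\begin{proof}
Write $W=V[H]$. Since $V_{\ka_k}=i^k(V_\ka)$, both $V$ and $j=i\res V$ are definable in $\seq{W,\in,i}$. The structures $\seq{W_{\ka_k},\in,V_{\ka_k}}$ are the images of the first one under the iterates of $i$. They form an elementary chain with union $\seq{W,\in,V}$, and $i$ is elementary for this union.

Say that $f:\lambda\to\lambda$ in $W$ is \emph{$\theta$-covered} if there is $F\in V$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|^V<\theta$ for all $\xi<\lambda$. Bukovsk\'y's theorem \cite{Buk73,FFS} says that a model of $\ZFC$ is a set-forcing extension of an inner model of $\ZFC$ if, for some uncountable $\theta$ regular in the inner model, all such functions are $\theta$-covered. It applies in $W$ to the transitive models $V_\ka\subseteq W_\ka$, and so by elementarity to $V\subseteq W$.

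Suppose, then, that $W$ is not a set-forcing extension of $V$. Some $f_0:\lambda_0\to\lambda_0$ in $W$ is not $\ka_1$-covered. By elementarity, $f_k=i^k(f_0)$ is a function on $\lambda_k=j^k(\lambda_0)$ that is not $\ka_{k+1}$-covered. Let $\seq{x_\beta\mid\beta<\ka}\in W$ list the subsets of $\omega$ in $W$. As $i$ is definable, the forcing language can refer to $f_k$ uniformly in $k$. Fix $p^*\in H$ forcing these properties of the $f_k$ and $x_\beta$, forcing that every $\ka_k$ is a cardinal, and forcing the finite part of $\ZFC$ used below.

Work in $\seq{V,\in,j}$, making every choice by taking the least candidate in the first $V_{\ka_l}$ that contains one. Fix $k$. Let $I$ be the set of pairs $s=\seq{p,\beta}$ with $p\in\RR\cap V_{\ka_k}$, $p\le p^*$ and $\beta<\ka$. Thus $|I|\le\ka_k$. For each such $s$, choose $p_s\le p$ deciding whether $k\in x_\beta$. I claim that there is a set $e_k\subseteq\lambda_k\times\lambda_k$ such that no $p_s$ decides whether $f_k\cap e_k$ is empty.

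For $\xi<\lambda_k$, let $F_s(\xi)$ be the set of $\eta<\lambda_k$ such that some extension of $p_s$ forces $f_k(\xi)=\eta$. The conditions $p_s$ need not form a set, but $\seq{F_s\mid s\in I}$ is a set by Separation. Since $p_s$ forces that $f_k(\xi)\in F_s(\xi)$ for all $\xi$, there is $\xi_s$ with $|F_s(\xi_s)|\ge\ka_{k+1}$. Choose distinct $\eta_{s,\nu}\in F_s(\xi_s)$ for $\nu<\ka_{k+1}$, and let
\[
e^\nu=\{\seq{\xi_t,\eta_{t,\nu}}\mid t\in I\}.
\]
No $p_s$ forces $f_k\cap e^\nu=\emptyset$, since some extension of it forces $f_k(\xi_s)=\eta_{s,\nu}$.

Let $S_s$ be the set of $\nu$ for which $p_s$ forces $f_k\cap e^\nu\ne\emptyset$. The sequence of these sets also exists by Separation. In a generic extension, each $t\in I$ satisfies $f_k(\xi_t)=\eta_{t,\nu}$ for at most one $\nu$. So $p_s$ forces $|S_s|\le\ka_k$. It also forces that $\ka_{k+1}$ is a cardinal, so $|S_s|<\ka_{k+1}$ in $V$. By regularity, some $\nu<\ka_{k+1}$ lies in none of the $S_s$, and $e_k=e^\nu$ is as claimed.

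The map $k\mapsto e_k$ is definable in $\seq{V,\in,j}$, and hence in $\seq{W,\in,i}$. By Separation in $W$, there is $\beta<\ka$ such that
\[
\forall k\,(k\in x_\beta\leftrightarrow f_k\cap e_k\ne\emptyset).
\]
Some $p\le p^*$ in $H$ forces this statement. Choose $k$ with $p\in V_{\ka_k}$. The condition $p_{\seq{p,\beta}}$ chosen at stage $k$ extends $p$ and decides the left side of the equivalence at $k$, but not the right side. This is a contradiction.
\end{proof}

\begin{corollary}
If $\WA_\infty$ is consistent, then it has a countable model $\seq{V,\in,j}$ such that no extension by a definable class forcing satisfies $\ZFC+\VHOD$ and carries an extension of $j$ witnessing $\WA_\infty$.
\end{corollary}

\begin{proof}
Apply the Lifting Theorem to the iteration that adds a Cohen subset to each inaccessible below $\ka$. The tails of this iteration are cone homogeneous \cite{DF08}. So in $V_\ka[G_0]$, the Cohen set added at a given stage is not ordinal definable from parameters present before that stage. By elementarity, we obtain a countable model $V$ of $\WA_\infty$ in which there is no set $a$ such that every set is ordinal definable from $a$.

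No set-forcing extension of this $V$ satisfies $\VHOD$. For if an extension by $\QQ$ did, then each $x\in V$ would be forced by some condition to occupy some position in the canonical well-ordering. It would then be ordinal definable in $V$ from $\QQ$ and a fixed well-ordering of $\QQ$.

Now suppose that $V[H]\models\ZFC+\VHOD$ and that $i\supseteq j$ witnesses $\WA_\infty$ there. Then $i$ sends the $\alpha$th set in the canonical well-ordering to the $j(\alpha)$th, so it is definable from $j$. By the theorem, $V[H]$ is a set-forcing extension of $V$, which is impossible.
\end{proof}

The Key Lemma relies on the well-orderings $j^k(\lhd)$ to make infinitely many choices of unbounded rank. I do not know whether the Axiom of Choice can be dropped from the hypothesis of the Main Theorem, that is, whether for $n\ge1$ the consistency of $\mathrm{ZF}+\WA_n$ already implies that of $\ZFC+\WA_n+\VHOD$.

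\end{document}
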